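\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\renewcommand{\qed}{\hfill{$\Box$}\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Symmetrically Constrained Partitions\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K$ be a bounded convex subset of the hyperplane $\la_1+\dots+\la_n=M$ that is invariant under permutations of the coordinates and is given by a membership oracle. We prove that the lattice points of $K$, taken up to symmetry, can be approximately counted and almost uniformly sampled in fully polynomial time. The dimension is part of the input, and nothing is assumed about the width of $K$ or the number of its constraints. In particular, this applies to the partitions that satisfy any symmetric system of linear inequalities. Counting these partitions exactly is $\#\mathrm P$-hard, and the number of compositions that satisfy such a system is NP-hard to approximate within a factor $\exp(n^{1-\eta})$.
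\end{abstract}

\section{Introduction}

\subsection{Constrained Partitions and Compositions}

Our starting point is the work of Beck, Gessel, Lee, and Savage \cite{BGLS}, which grew out of examples of Andrews, Paule, and Riese \cite{APR}. An integer vector $a$ defines an \emph{orbit of constraints}
\begin{equation}\label{orbit}
a_1\la_{\pi(1)}+\dots+a_n\la_{\pi(n)}\ge0\qquad\text{for all }\pi\in S_n
\end{equation}
on the nonnegative integer vectors $\la$ with sum $M$. The solutions are \emph{compositions}, and the weakly decreasing solutions are \emph{partitions}. For instance, $a=(-1,1,1)$ gives the triangle inequalities. For $M=6$ there are three partitions,
\[
2+2+2,\qquad 3+2+1,\qquad 3+3+0,
\]
and their rearrangements are ten compositions.

The computational theme of \cite{BGLS} is that symmetry lets one count in dimensions where general methods break down. Their algorithm treats one orbit of constraints, in time that grows like $2^n$. Beck, Bliem, Braun, and Savage \cite{BBBS} extended the underlying formula to reflection groups. B\"odi, Herr, and Joswig \cite{BHJ} showed that $S_n$-symmetry makes integer \emph{optimization} polynomial in all dimensions. Sch\"urmann \cite{Sch} singled out the use of symmetry in \emph{counting} as a largely open subject.

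The known polynomial-time methods each need a further hypothesis. Barvinok's algorithm \cite{Bar} needs the dimension to be fixed. The approximation schemes of Dyer \cite{Dy} and Gopalan et al.\ \cite{GKM} need a bounded number of constraints. Comparison with the volume \cite{DKM,KV} needs the body to contain a ball of radius about $n$, which fails for nonnegative vectors of sum $M$ once $M\ll n^2$. Bhakta, Cousins, Fahrbach, and Randall \cite{BCFR} sample partitions under a different kind of constraint, namely that the Young diagram lie in a given region.

This paper determines what $S_n$-symmetry alone gives. We show that
(1) the partitions in any symmetric convex set can be approximately counted and sampled in polynomial time;
(2) the compositions cannot be counted even roughly, unless $\mathrm{NP}=\mathrm{RP}$; and
(3) exact counting of the partitions is $\#\mathrm P$-hard, already in the simplest case of \cite{BGLS}.

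\subsection{The Symmetric Counting Problem}

An \emph{instance} consists of integers $n\ge2$, $M$, and $R\ge2$, and a convex set
\[
K\subseteq\{\la\in[-R,R]^n:\ \la_1+\dots+\la_n=M\}
\]
that is invariant under $S_n$. An oracle decides whether a given rational point lies in $K$. Let $P(K)$ be the set of weakly decreasing integer points of $K$. It contains one point from each orbit of $K\cap\Z^n$. The problem is to estimate $|P(K)|$ and to choose an element of $P(K)$ at random.

Section 2 solves this problem and gives examples. Section 3 contains the two hardness theorems. We first fix notation and state the results that we use.

\subsection{Majorization and Log-Concave Sampling}

We write $\log$ for the logarithm to base $2$. A point $\la$ with sum $M$ is determined by its \emph{gap vector} $g\in\R^{n-1}$, where $g_i=\la_i-\la_{i+1}$. We think of $g_i$ as a number of \emph{gaps} located at \emph{position} $i$. Let $\widehat K$ be the convex set of gap vectors of weakly decreasing points of $K$. Since $M=n\la_n+\sum ig_i$, we may identify $P(K)$ with
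\[
\Omega=\Bigl\{g\in\widehat K\cap\Z^{n-1}:\ \sum_i ig_i\equiv M \pmod n\Bigr\}.
\]
Let $e_1,\dots,e_{n-1}$ be the unit vectors, and put $e_0=e_n=0$. For $v\in\R^{n-1}$, write $v(I)=\sum_{i\in I}v_i$ and
\begin{gather*}
A(v)=\sum_i iv_i,\qquad \tau_j(v)=\sum_{i\ge j}v_i,\\
s_j(v)=\sum_i v_i\min(i,j)=\tau_1(v)+\dots+\tau_j(v),\qquad \sigma_j(v)=s_j(v)-\frac jnA(v).
\end{gather*}
Write $v\preceq w$ if $\sigma_j(v)\le\sigma_j(w)$ for all $j$. Since $\sigma_j(g)=\la_1+\dots+\la_j-jM/n$, this is the majorization order. A vector majorized by $\la$ lies in the convex hull of the rearrangements of $\la$ \cite{Ra}, so
\begin{equation}\label{rado}
g\ge0,\quad g\preceq g',\quad g'\in\widehat K\qquad\Longrightarrow\qquad g\in\widehat K .
\end{equation}

A \emph{test function} is a concave function $u$ on $\{0,\dots,n\}$ with $u(0)=u(n)=0$. These are the nonnegative combinations of the functions $i\mapsto\min(i,j)-ij/n$. Hence $v\preceq w$ if and only if $\ip uv\le\ip uw$ for all test functions $u$. With $u'(j)=u(j)-u(j-1)$ we have $\ip uv=\sum_j\tau_j(v)u'(j)$. By concavity,
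\begin{equation}\label{conc}
u(j)\le \frac ji\,u(i)\quad\text{and}\quad u(i)\le\frac{n-i}{n-j}\,u(j)\qquad(0<i\le j<n).
\end{equation}

We use four standard results. In the first two, the relative error, the total variation distance, and the failure probability are all at most $\eta$.
\begin{itemize}
\item[(F1)] Let a convex set in $\R^d$ be given by a membership oracle, and suppose that it contains $[0,1]^d$ and lies in $[0,s]^d$. One can estimate its volume and sample from it uniformly in time polynomial in $d$, $\log s$, and $1/\eta$ \cite{DFK}.
\item[(F2)] Let $\psi$ be an $L$-Lipschitz convex function on a cube of side $s$ in $\R^d$, given by an oracle for approximate values. One can estimate $\int\exp(-\psi)$ and sample with density proportional to $\exp(-\psi)$ in time polynomial in $d$, $s$, $L$, and $1/\eta$ \cite{AK,LV}.
\item[(F3)] The minimum of a Lipschitz convex function, given by such an oracle, over an explicit rational polytope can be approximated in polynomial time \cite[Chapter 4]{GLS}.
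\item[(F4)] Let $X$ be a function of independent random variables that changes by at most $c_i$ when the $i$th variable changes, and let $V\ge\sum c_i^2$. Then $\Pr(X>\mathbb EX+s\sqrt V)\le\exp(-2s^2)$ for $s\ge0$ \cite{McD}.
\end{itemize}

\section{Partitions in a Symmetric Convex Set}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
There is a randomized algorithm that, given an instance $K$ and $0<\eps<1$, runs in time polynomial in $n$, $\log R$, and $1/\eps$, and does the following.
\begin{itemize}
\item[(a)] With probability at least $3/4$, it returns a number between $(1-\eps)|P(K)|$ and $(1+\eps)|P(K)|$.
\item[(b)] If $P(K)$ is nonempty, it returns an element of $P(K)$ whose distribution is within total variation distance $\eps$ of uniform.
\end{itemize}
\end{theorem}

The proof occupies Sections 2.1--2.6. We make no attempt to optimize the degree of the polynomial.

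Here is the idea. Divide the positions into blocks and record only the number of gaps in each block. The number of ways to fill in the blocks is a log-concave function of these counts. So we can sample real counts by (F2), round them, and fill in the blocks at random. Rounding is harmless if the blocks are long, while the random filling stays close to $K$ if they are short. On an interval of length $N$ that holds $H$ evenly spread gaps, using $\sqrt{\min(H,N)}$ blocks makes each step cost a constant factor. We show that a typical element of $\Omega$ splits into $O(\log(n/\eps))$ such intervals, in one of polynomially many ways. The total cost is then polynomial, and rejection sampling removes it.

We start with two easy cases. The decreasing integer vector with sum $M$ whose entries differ by at most one is majorized by all the others. So one oracle call decides whether $\Omega$ is empty, and we assume that it is not.

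Next suppose that $n^3\mathbf 1\in\widehat K$, where $\mathbf 1=(1,\dots,1)$. By \eqref{rado}, $\widehat K$ contains $[0,n^3]^{n-1}$ and is closed under decreasing coordinates within the orthant. Here we argue as in \cite{DKM,KV}. The boxes $g+[0,n)\times[0,1)^{n-2}$, for $g\in\Omega$, are disjoint, and their union $U$ satisfies
\[
ne_1+(1-n^{-2})\widehat K\ \subseteq\ U\ \subseteq\ (1+n^{-2})\widehat K .
\]
Thus $U$ fills at least half of the body on the right. Membership in $U$ is decided by rounding down, so (F1) proves the theorem in this case.

From now on $n^3\mathbf 1\notin\widehat K$. By \eqref{conc}, $\mathbf 1\preceq n^2e_i$ for every $i$. Hence every $g\in\widehat K$ has $\sum g_i<n^5$.

The rest of the proof uses a large absolute integer constant $c_0$ and an integer $\Lambda\ge10\log n$. \emph{All other constants, including those implied by $O(\cdot)$, are absolute and are chosen independently of $c_0$ and $\Lambda$.} We take $c_0$ large enough for finitely many inequalities below, and we choose $\Lambda$ last.

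\subsection{Reserved Gaps}

The positions $i\le n/2$ form the \emph{left side}, and the others form the \emph{right side}. We write $v=v_L+v_R$ accordingly. The reflection $i\mapsto n-i$ preserves $\preceq$. We describe each construction on the left side, and it is understood to be made on the right side as well, by reflection.

Let $r=2c_0+2$. Given $g\in\Omega$, \emph{reserve} the $r$ left gaps with the largest positions $q_1\le\dots\le q_r$, and put $p=q_1$. If there are fewer than $r$ left gaps, reserve all of them and put $p=0$. Define $p'$ in the same way on the right. Then $g=g^0+h$, where $g^0$ consists of the reserved gaps and the \emph{remainder} $h$ is supported on $[1,p]\cup[n-p',n-1]$. The \emph{anchor} of $g$ is the triple
\[
(g^0,A_L,A_R),\qquad A_L=\sum_{i\le p}ih_i,\qquad A_R=\sum_{i\le p'}ih_{n-i}.
\]
It satisfies $0\le A_L,A_R\le n^6$ and $A(g^0)+A_L-A_R\equiv M\pmod n$. There are $n^{O(c_0)}$ integer triples with these properties and with at most $r$ gaps on each side. Fix one of them until Section 2.6, and let $\Omega_0$ be the set of remainders of the elements of $\Omega$ with this anchor.

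Among the real vectors supported on $[1,p]\cup[n-p',n-1]$, let $\K$ be the set of those $v$ for which there is a real $z\ge0$, supported there too, such that
\begin{gather*}
g^0+z\in\widehat K,\qquad v_L\preceq z_L,\qquad v_R\preceq z_R,\\
\sum_{i\le p}iz_i=A_L,\qquad \sum_{i\le p'}iz_{n-i}=A_R .
\end{gather*}
The set $\K$ is convex, contains $\Omega_0$, and is closed under decreasing either side in the order $\preceq$.

Membership in $\K$ can be tested in polynomial time. Indeed, the conditions on $z_L$ alone say that $\sigma(z_L)$ is a concave sequence that vanishes at $0$, lies above $\sigma(v_L)$, and equals $A_L(1-j/n)$ for $j\ge p$. If such sequences exist, their pointwise infimum is one of them, and it is found by linear programming. By \eqref{rado} it suffices to give the resulting $g^0+z$ to the oracle. If $0\notin\K$, then $\K$ is empty and we discard the triple.

Put $\omega=e_p+e_{n-p'}$ and
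\[
\varphi(v)=\inf\{c\ge0:\ v-c\omega\in\K\},\qquad
\Omega^+=\{h\in\Z_{\ge0}^{n-1}:\ h-c_0\omega\in\K\}.
\]
By \eqref{conc}, $\pm e_i\preceq2e_j$ whenever $i\le j\le n/2$. So $\varphi$ is finite, convex, and $2$-Lipschitz in the $\ell_1$-norm. It can be computed by bisection.

\begin{lemma}\label{repair}
$|\Omega^+|\le n^2|\Omega|$.
\end{lemma}
\pf
Let $h\in\Omega^+$, and let $z$ witness $h-c_0\omega\in\K$. If $p=0$, keep the left side of $g^0$ as it is. Otherwise put $\tilde z=z_L+e_{q_1}+\dots+e_{q_{r-2}}$ and $q=q_{r-1}$. Then
\[
h_L\preceq z_L+c_0e_p\preceq\tilde z,
\]
and $h_L$ and $\tilde z$ are supported on $[1,q]$. For $j\ge q$ we have $\sigma_j(\tilde z-h_L)=\Delta(1-j/n)$, where $\Delta=A(\tilde z)-A(h_L)$ is a nonnegative integer.

Write the least nonnegative residue of $\Delta$ modulo $n$ as $d_1+d_2$, with $d_1\le d_2\le d_1+1$. Moving a gap to the right by $d$, starting from a position at least $q$, does not increase $\sigma_j$ for $j\le q$. It increases no $\sigma_j$ by more than $d(1-j/n)$. Hence
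\[
h_L+e_{q_{r-1}+d_1}+e_{q_r+d_2}\ \preceq\ \tilde z+e_{q_{r-1}}+e_{q_r}\ =\ z_L+g^0_L,
\]
and the values of $A$ on these vectors are congruent modulo $n$.

Do the same on the right and add the two results. By \eqref{rado} we obtain an element of $\Omega$. This element and the two residues determine $h$.
\qed

\subsection{Moving Gaps}

Lemma \ref{repair} allows us to change a remainder by any $v\preceq c_0e_p$. We now identify changes of this kind. Put $p_0=p$ and $p_{t+1}=\lfloor p_t/2\rfloor$. The integer intervals $J_t=(p_{t+1},p_t]$ with $p_t\ge1$ partition $[1,p]$, and there are at most $\log n$ of them. We have $p_t\le2^{-t-1}n$ and $|J_t|\le p_{t+1}+1$, and $|J_t|\le3|J_{t+1}|$ if $p_t\ge2$. For a test function $u$, put $u_t^*=\max_{j\in J_t}|u'(j)|$.

\begin{lemma}\label{free}
Let $u$ be a test function and let $v$ be supported on $[1,p]$.
\begin{itemize}
\item[(a)] If $i,j\in J_t$, then $u(j)\le2u(i)$ and $|J_t|u_t^*\le2u(i)$.
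\item[(b)] If $i\in J_{t+2}$ and $j\in J_t$, then $u(j)-u(i)\ge\frac13|J_t|u_t^*-2^{1-t}u(p_t)$.
\item[(c)] $\sum_t|J_t|u_t^*\le20u(p)$. Consequently, if $\sum_{j\in J_t}|\tau_j(v)|\le c|J_t|$ for all $t$, then $v\preceq20c\,e_p$.
\item[(d)] If $s_j(v)\le0$ for all $j$ and $A(v)\ge-cn$, then $v\preceq2c\,e_p$.
\item[(e)] If $v$ is supported on $J_t$ and has sum zero, then $|\ip uv|\le3u_t^*\max_j|s_j(v)|$.
\end{itemize}
\end{lemma}
\pf
The first claim in (a) follows from \eqref{conc}. For the second, concavity gives $|u'(j)|\le u(j)/j$ for $j\le n/2$, and $j\ge|J_t|$ on $J_t$.

For $j\le p_t$ we have $u'(j)\ge-2u(p_t)/n$. Since $u'$ is decreasing, it follows that $u_t^*\le u'(j)+4u(p_t)/n$ for each $j\in J_{t+1}$. Summing over $J_{t+1}$ gives, for $p_t\ge2$,
\begin{equation}\label{slope}
\tfrac13|J_t|u_t^*\le u(p_{t+1})-u(p_{t+2})+2^{-t}u(p_t).
\end{equation}
In (b), the increments of $u$ between $i$ and $j$ that lie outside $J_{t+1}$ total at least $-2p_tu(p_t)/n\ge-2^{-t}u(p_t)$. So (b) follows from \eqref{slope}.

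For (c), sum \eqref{slope} over $t$, using $u\le2u(p)$ on $[1,p]$. This gives $18u(p)$, and the last interval $\{1\}$ contributes $u(1)\le2u(p)$.

In (d), $\sigma_j(v)\le cj\le2c\,\sigma_j(e_p)$ for $j\le p$, and $\sigma_j(v)=s_p(v)(1-j/n)\le0$ for $j\ge p$. Finally, (e) follows from $\ip uv=\sum_{j\in J_t}\tau_j(v)u'(j)$ by partial summation, because $u'$ is monotone.
\qed

Suppose that the positions are divided into \emph{cells}, which need not be intervals. The number of nonnegative integer vectors with $x_I$ gaps in each cell $I$ is
\[
W(x)=\prod_I\binom{x_I+|I|-1}{x_I}.
\]
If a cell of size $N$ holds $c$ gaps, then adding one gap or removing one gap multiplies $W$ by
\begin{equation}\label{ratio}
\frac{c+N}{c+1}\ge\frac N{1+\min(c,N)}\qquad\text{or}\qquad\frac c{c+N-1}\ge\frac{\min(c,N)}{2N},
\end{equation}
respectively. A \emph{move} prescribes how many gaps are removed from each cell and how many are added to it. When we discuss a move on part of the positions, the other positions are cells of size one.

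\begin{lemma}\label{exchange}
Fix the cells, and let $S$ be a set of nonnegative integer vectors. To each count vector $x$ of an element of $S$, assign a move $x\mapsto x'$. Suppose that this map is at most $\mu$-to-one and that $W(x')\ge\Gamma W(x)$. Suppose also that every nonnegative vector obtained from $h\in S$ by its move lies in $\Omega^+$, whichever positions in the cells are used. Then $|S|\le\mu\Gamma^{-1}|\Omega^+|$.
\end{lemma}
\pf
In a cell of size $N$ with $c$ gaps, add a gap at position $i$ with probability $(h_i+1)/(c+N)$, as in P\'olya's urn. This takes the uniform distribution to the uniform distribution. Hence we can couple uniform vectors $h$ and $h'$ with counts $x$ and $x'$ so that $h'-h$ has constant sign on each cell. Then $h\in S$ implies $h'\in\Omega^+$.

So the proportion of $S$ among the vectors with counts $x$ is at most the proportion of $\Omega^+$ among those with counts $x'$. Multiply by $W(x)$ and sum over $x$.
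\qed

\subsection{The Shape of a Typical Partition}

To \emph{split} an interval of length $N$ into $f\le N$ parts means to cut it into consecutive intervals whose lengths differ by at most one, the longer ones first. These lengths lie between $N/(2f)$ and $2N/f$.

Given $h\in\Omega_0$, define the \emph{capped count} and the \emph{level} of an interval $I$ by
\[
E(I)=\min(h(I),|I|),\qquad \ell_I=\lfloor\log(1+E(I))\rfloor .
\]
Write $\ell_t$ for the level of $J_t$, with $\ell_t=0$ beyond the last interval. Put
\begin{equation}\label{bt}
b_t=b_*+|\ell_t-\ell_{t+2}|+\lceil2^{-t/2}\Lambda\rceil,
\end{equation}
where $b_*\ge2$ is an absolute constant chosen in the proof of Lemma \ref{mass}.

Let $\delta=2^{-9}$. Split an interval $Q$ into four quarters, and let $Q^\circ$ be the third one (if $|Q|<4$, let $Q^\circ=\emptyset$). Call $Q$ \emph{unbalanced} if $h(Q^\circ)+1\le\delta E(Q)$, and \emph{balanced} otherwise. For each $t$, try splitting $J_t$ into
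\[
f=\min(2^kb_t,|J_t|)\ \text{ parts},\qquad k=0,1,2,\dots,
\]
until the capped counts of the unbalanced parts total at most $2f/\delta$. This happens at the latest when $f=|J_t|$. Call the resulting number $f_t$, and call the parts \emph{pieces}.

Split each piece $Q$ into $m_Q=2^{\lfloor\ell_Q/2\rfloor}$ \emph{blocks}. Note that $m_Q^2\le1+E(Q)<4m_Q^2$. Let $D\ge64$ be an absolute integer constant, chosen below. A block $B\subseteq Q$ is
\[
\text{\emph{low} if }\ h(B)<\frac{m_Q}D,\qquad\text{and \emph{high} if }\ h(B)>\frac{D\,(h(Q)+|Q|)}{m_Q}.
\]
A piece is \emph{marked} if it has a low or a high block. Finally, call a subset of $\Omega_0$ \emph{negligible} if its size is $O(2^{-\Lambda}|\Omega^+|)$.

\begin{lemma}\label{shape}
There is an absolute constant $C_1$ such that every $h\in\Omega_0$ outside a negligible set satisfies
\begin{equation}\label{complexity}
\sum_t|\ell_t-\ell_{t+1}|+\sum_tf_t+\sum_{Q,Q'\ \mathrm{adjacent}}|\ell_Q-\ell_{Q'}|+\sum_{Q\ \mathrm{marked}}m_Q\ \le\ C_1\Lambda .
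\end{equation}
\end{lemma}
\pf
\emph{Step 1: the levels.} Fix a partition of $[1,p]$ into consecutive intervals $I_1,\dots,I_k$, and put
\[
\kappa=k+\sum_j\bigl|\log(|I_j|/|I_{j+1}|)\bigr|.
\]
We claim that at most $2^{O(\kappa)-s/2}|\Omega^+|$ elements of $\Omega_0$ have $\sum_j|\ell_{I_j}-\ell_{I_{j+1}}|\ge s$.

The indices $j$ of one parity contribute at least $s/2$ to this sum. In each such pair with unequal levels, move one gap from the interval $I$ of higher level to the other interval $I'$. By \eqref{ratio} this multiplies $W$ by at least $2^{\ell_I-\ell_{I'}-3}|I'|/|I|$. The pairs are disjoint, so the total change $v$ has $|\tau_j(v)|\le1$, and $v\preceq20e_p$ by Lemma \ref{free}(c). The map on counts is at most $3^k$-to-one. Lemma \ref{exchange} proves the claim.

Apply the claim to the intervals $J_t$. Outside a negligible set, the first sum in \eqref{complexity} is $O(\Lambda)$, and hence $\sum b_t=O(\Lambda)$.

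\emph{Step 2: the number of pieces.} Let $f_t'$ be the last value of $f$ that was rejected for $J_t$, or $0$ if there was none. Then $f_t\le b_t+2f_t'$. Fix the vector $(f'_t)$, and let $s$ be its sum.

Split $J_t$ into $f'_t$ parts whenever $f_t'>0$. An unbalanced part $Q$ has $\lfloor\delta E(Q)\rfloor\ge\delta E(Q)/2$. Since $f_t'$ was rejected, we can choose integers $0\le d_Q\le\delta E(Q)$ on the unbalanced parts of $J_t$ with total $f'_t$. Move $d_Q$ gaps from $Q\setminus Q^\circ$ to $Q^\circ$. Writing $E=E(Q)$, the first of these cells always holds at least $E/2$ gaps, and the second at most $2\delta E-1$. So each gap moved multiplies $W$ by at least
\[
\frac{E}{3|Q|}\cdot\frac{|Q|/5}{2\delta E}=\frac1{30\delta}>16 .
\]
The change $v$ has $\sum_{j\in J_t}|\tau_j(v)|\le\sum_{Q\subseteq J_t} d_Q|Q|\le2|J_t|$, so $v\preceq40e_p$.

There are at most $4^s$ vectors $(d_Q)$, and at most $n2^s$ vectors $(f_t')$ with sum $s$. By Lemma \ref{exchange}, at most $n2^{-s}|\Omega^+|$ elements have $\sum f_t'=s$. Thus $\sum f_t=O(\Lambda)$ outside a negligible set.

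There are $2^{O(\Lambda)}$ such vectors $(f_t)$, and the pieces of each have $\kappa=O(\Lambda)$. So Step 1 also bounds the third sum in \eqref{complexity}.

\emph{Step 3: the marked pieces.} Let $m_0$ be a constant that is large in terms of $D$. The pieces with $m_Q\le m_0$ contribute $O(\Lambda)$ to the last sum. So do the unbalanced pieces, by the definition of $f_t$. Call the other marked pieces \emph{serious}. Put $s=C\Lambda$ for a large integer constant $C$, and put
\[
d(m)=\lfloor\min(m/D,\,s)\rfloor .
\]
Let $Q$ be serious, and write $m=m_Q$, $E=E(Q)$, and $d=d(m)$. We give a move inside $Q$ that multiplies $W$ by at least $4^{d}$.

Suppose that $Q$ has a high block $B$. Then $m>D$. Let $k=\lfloor h(B)/4\rfloor\ge h(B)/8$. Remove $2k$ gaps from $B$, and add $k$ gaps to $Q\setminus B$. The change is $\preceq0$ by Lemma \ref{free}(a), and the map on counts is at most two-to-one. Since $\binom{c+N-1}{c}=\prod_{i=1}^{N-1}(c+i)/i$, the move multiplies $W$ by at least
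\[
2^{-|B|}\Bigl(1+\frac k{h(Q)+|Q|}\Bigr)^{|Q|/2}\ge2^{-2|Q|/m}\Bigl(1+\frac D{8m}\Bigr)^{|Q|/2}\ge2^{(D/16-2)|Q|/m}.
\]
As $|Q|\ge m^2/2$, this is at least $2^m\ge4^d$.

Suppose instead that $Q$ has a low block $B$. Remove $6d$ gaps from $Q^\circ\setminus B$. Add $d$ gaps to $B$, and add $5d$ gaps to the part of the first quarter that lies outside $B$. That part has size at least $|Q|/10$. Since $Q$ is balanced and $E\ge m^2-1$, the cell $Q^\circ\setminus B$ keeps at least $\delta E/2$ gaps. The block $B$ ends with at most $2m/D$ gaps. By \eqref{ratio}, $W$ is multiplied by at least
\[
\Bigl[\Bigl(\frac{\delta E}{3|Q|}\Bigr)^6\cdot\frac{D|Q|}{8E}\cdot\Bigl(\frac{|Q|}{10E}\Bigr)^5\Bigr]^d\ge4^d,
\]
where the last inequality is our choice of $D$.

This second change $v$ has $s_j(v)\le0$ for all $j$. That is clear if $j\le\min Q^\circ$. For larger $j$, a gap moved to $B$ raises $s_j$ by at most $|Q|$, and a gap moved across the second quarter lowers it by at least $|Q|/5$. Moreover $A(v)\ge-6d|Q|$, and $|Q|\le2|J_t|/b_t\le n/\Lambda$.

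Now fix $(f_t)$, and suppose that $\sum d(m_Q)\ge s$, summed over the serious pieces. Choose a subfamily whose sum lies in $[s,2s]$. For each piece in it, record $m_Q$, a low or high block, and which of the two it is. Fix this record, and make all the moves above. By Lemma \ref{free}(d) the total change is $\preceq24Ce_p$. By Lemma \ref{exchange}, the number of $h$ with this record is at most
\[
|\Omega^+|\prod_Q\bigl(2\cdot4^{-d(m_Q)}\bigr)\le2^{-s}|\Omega^+|\prod_Q\bigl(2\cdot2^{-d(m_Q)}\bigr).
\]
For large $m_0$ we have $\sum_{m_0<m\le n}4m\,2^{-d(m)}\le1$, because $s\ge10\log n$. Summing over records, subfamilies, and vectors $(f_t)$ therefore gives $2^{O(\Lambda)-s}|\Omega^+|$, where the implied constant does not depend on $C$. This is negligible for large $C$.

For the remaining $h$ we have $\sum d(m_Q)<s$. Then each term equals $\lfloor m_Q/D\rfloor$, so the serious pieces have $\sum m_Q\le2Ds$.
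\qed

\subsection{Templates}

Once blocks are given, let $\bar z$ be the vector obtained by averaging $z$ on each block. For a piece $Q$, put $\|v\|_Q=\max_j|s_j(v|_Q)|$. The next lemma bounds the error made by filling in the blocks at random.

\begin{lemma}\label{fill}
Split $Q$ into $m$ blocks, and let $h$ be uniform among the nonnegative integer vectors on $Q$ with block counts $x_B$ of total $H$. Suppose that $\min(H,|Q|)\le8m^2$, and that $x_B\le S(H+|Q|)/m$ for all $B$, where $S\ge1$. Then for $s\ge0$,
\[
\Pr\Bigl(\|h-\bar h\|_Q>7(2+s)\sqrt S\,(H+|Q|)\Bigr)\le\exp(-2s^2).
\]
\end{lemma}
\pf
Let $V=\sum_B|B|x_B(x_B+|B|)$. Then
\[
V\le\frac{6SH|Q|(H+|Q|)}{m^2}\le48S(H+|Q|)^2 .
\]
Generate $h$ on $B$ from $x_B$ balls and $|B|-1$ bars, placed independently and uniformly in $[0,1]$, by counting the balls between consecutive bars. Moving a ball changes $\|h-\bar h\|_Q$ by at most $|B|$, and moving a bar changes it by at most $x_B$. The squares of these bounds total at most $V$. By (F4) it suffices to show that the mean is at most $2\sqrt V$.

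For $j\in B$, the variable $\tau_j=\tau_j(h-\bar h)$ is a centered beta-binomial variable, with variance at most $x_B(x_B+|B|)/(4|B|)$. So $R_B=\sum_{j\in B}|\tau_j|$ satisfies $\sum_B\mathbb ER_B^2\le V/4$. The sums $\sum_{j\in B}\tau_j$ are independent and centered. By Doob's inequality, the largest absolute value of their partial sums has mean at most $\sqrt V$. An incomplete block adds at most $\max_BR_B$, whose mean is at most $\sqrt V/2$.
\qed

For $h\in\Omega_0$ and a piece $Q$ of $h$, let $T_Q$ be the least positive integer such that $z=h$ satisfies
\begin{equation}\label{tol}
\|z-\bar z\|_Q\le T_Q\,(z(Q)+|Q|),\qquad z(B)\le\frac{T_Q\,(z(Q)+|Q|)}{m_Q}\quad(B\subseteq Q).
\end{equation}
We have $T_Q\le8m_Q$, because
\[
\|h-\bar h\|_Q\le\sum_Bh(B)|B|\le\frac{2E(Q)(h(Q)+|Q|)}{m_Q}.
\]

A \emph{template} $\theta$ records such data without reference to $h$. On each side it consists of
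\begin{itemize}
\item integers $\ell_t\ge0$ with $2^{\ell_t}\le1+|J_t|$, which determine $b_t$ by \eqref{bt};
\item integers $f_t$ with $\min(b_t,|J_t|)\le f_t\le|J_t|$, which determine the pieces;
\item integers $\ell_Q$, for the pieces $Q\subseteq J_t$, with $0\le\ell_Q\le\ell_t$ and $2^{\ell_Q}\le1+|Q|$, which determine $m_Q$ and the blocks;
\item a set of marked pieces, and a set of \emph{dead} blocks inside them;
\item integers $T_Q$ with $1\le T_Q\le8m_Q$.
\end{itemize}
We require \eqref{complexity} on each side. The \emph{weight} of $\theta$ is $T=\sum T_Q$, summed over both sides. By \eqref{complexity}, there are at most $2^{O(\Lambda)+T}$ templates of weight $T$, and they are easily listed. Each $h\in\Omega_0$ that satisfies \eqref{complexity} on both sides has a template $\theta(h)$, whose dead blocks are the blocks with $h(B)=0$.

Fix a template $\theta$. Let $\P_\theta$ be the set of real vectors $z$ with entries in $[0,n^5]$ that vanish on the dead blocks, satisfy \eqref{tol}, and satisfy
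\[
2^{\ell_I}\le1+\min(z(I),|I|)\le2^{\ell_I+1}
\]
whenever $I$ is a piece or one of the $J_t$. The middle expression is monotone in $z(I)$, so $\P_\theta$ is a polytope. We discard $\theta$ if this polytope is empty.

Call the other blocks \emph{live}. For a real vector $y$ indexed by the live blocks, let $Y_B$ be the sum of $y_{B'}$ over $B'=B$ and the later live blocks $B'$ on the same side. The map $y\mapsto Y$ is unimodular. Put $\|y\|_*=\max_B|Y_B|$ and
\[
\Phi(y)=\min_{z\in\P_\theta}\Bigl(\varphi(z)+\bigl\|y-(z(B))_B\bigr\|_*\Bigr).
\]
The function $\Phi$ is convex and $1$-Lipschitz for $\|\cdot\|_*$, and it can be computed by (F3). It vanishes at the block counts of every $h$ with $\theta(h)=\theta$.

The next lemma says that this relaxation is not much too large. In its statement the cells are the live blocks.

\begin{lemma}\label{mass}
If $\theta$ has weight $T$, then the sum of $W(x)$ over the nonnegative integer vectors $x$ with $\Phi(x)\le2$ is at most $2^{O(\Lambda+T)}|\Omega^+|$.
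\end{lemma}
\pf
Given such an $x$, choose $z\in\P_\theta$ attaining the minimum. Then $z-3\omega\in\K$, and the counts of $x$ and $z$ on any run of consecutive blocks differ by at most $4$. So Lemma \ref{fill} applies to each piece, with $S=9T_Q$. Take $s=1$ there. There are $O(\Lambda)$ pieces, so a proportion $2^{-O(\Lambda)}$ of the vectors $h$ with block counts $x$ satisfy
\[
\|h-\bar h\|_Q\le63\,T_Q(h(Q)+|Q|)\qquad\text{for all }Q.
\]
Let $\mathcal S$ be the set of all these $h$, for all $x$. We must show that $|\mathcal S|\le2^{O(\Lambda+T)}|\Omega^+|$.

Work on the left side, and write $h-z=(h-\bar h)+(\bar h-\bar z)+(\bar z-z)$. The middle term has all $|\tau_j|\le2$. The other two terms vanish on $J_t$ if $f_t=|J_t|$. By Lemma \ref{free}(c) and (e), every test function satisfies
\begin{equation}\label{excess}
\ip u{h_L-z_L}\le40u(p)+\sum_{t:\,f_t<|J_t|}\bigl(\alpha_tH_t+\beta_t|J_t|\bigr)u_t^*,
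\end{equation}
where
\[
H_t=h(J_t),\qquad\alpha_t=300\max_{Q\subseteq J_t}T_Q,\qquad\beta_t=300\sum_{Q\subseteq J_t}\frac{T_Q|Q|}{|J_t|}.
\]
We have $\beta_t\le\alpha_t\le2400\cdot2^{\ell_t/2}$. For the indices $t$ in \eqref{excess} we have $f_t\ge b_t$, so over these indices
\begin{equation}\label{budget}
\sum_t(\alpha_t+b_t\beta_t)=O(T).
\end{equation}

Since $H_t\ge2^{\ell_t}-5$ and $|J_t|\ge2^{\ell_t}-1$, there is an absolute constant $\ell_*\ge1$ such that
\begin{equation}\label{capacity}
15\beta_t+2\alpha_tH_t/|J_t|\le H_t/2\qquad\text{whenever }\ell_t\ge\ell_* .
\end{equation}
We take $b_*=2^{\ell_*}$. The intervals in \eqref{excess} have $|J_t|>b_*$, so $J_{t+2}$ exists for each of them. If one of them has $\ell_t<\ell_*$, then $H_t\le b_*+4$, and its term in \eqref{excess} is $O(|J_t|u^*_t)$. For each of the others, make three changes:
\begin{itemize}
\item[(i)] delete $\lfloor2\alpha_tH_t/|J_t|\rfloor$ gaps from $J_t$;
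\item[(ii)] move $k_t=\lfloor3\beta_t\rfloor$ gaps from $J_t$ to $J_{t+2}$;
\item[(iii)] delete $4\lfloor2^{-t/2}k_t\rfloor$ more gaps from $J_t$.
\end{itemize}
By \eqref{capacity} these use at most half of the gaps in $J_t$.

By Lemma \ref{free}(a) and (b), changes (i) and (ii) lower $\ip uh$ by at least
\[
\bigl(\alpha_tH_t+\beta_t|J_t|\bigr)u_t^*-|J_t|u_t^*-2^{1-t}k_tu(p_t).
\]
Change (iii) lowers it by at least
\[
2\lfloor2^{-t/2}k_t\rfloor u(p_t)\ge(2^{1-t}k_t-2^{1-t/2})u(p_t).
\]
By Lemma \ref{free}(c) and $u(p_t)\le2u(p)$, the resulting vector $h'$ has $\ip u{h'_L-z_L}\le O(u(p))$. Make the same changes on the right. For large $c_0$ we get $h'\in\Omega^+$.

Now apply Lemma \ref{exchange}, with the intervals $J_t$ as cells. The numbers in (ii) and (iii) depend only on $\theta$, and $2\alpha_t/|J_t|\le1/2$. So the map on counts is at most two-to-one in each coordinate, and $\mu\le n^2$.

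To estimate $\Gamma$, make all the removals first. Each removal from $J_t$ multiplies $W$ by at least $(1+2|J_t|/H_t)^{-1}$, so (i) contributes a factor at least $\exp(-4\alpha_t)$. Each removal also multiplies $W$ by at least $1/n$, so (iii) contributes at least $2^{-4b_tk_t}$, by \eqref{bt}. By \eqref{ratio} and $k_t=O(2^{\ell_t})$, each gap moved in (ii) contributes at least a constant times
\[
\frac{2^{\ell_t}}{|J_t|}\cdot\frac{|J_{t+2}|}{2^{\ell_{t+2}}+2^{\ell_t}}\ \ge\ 2^{-O(b_t)} .
\]
By \eqref{budget} we may take $\Gamma=2^{-O(T)}$.
\qed

\begin{lemma}\label{weight}
There is an absolute constant $C_2$ such that every $h\in\Omega_0$ outside a negligible set has a template of weight at most $C_2\Lambda$.
\end{lemma}
\pf
By Lemma \ref{shape} we need only consider those $h$ that have a template. Fix $\theta$ of weight $T$, and fix the block counts $x$ of some $h$ with $\theta(h)=\theta$.

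An unmarked piece $Q$ has no high block. If it has $T_Q>D$, then the minimality of $T_Q$ forces $\|h-\bar h\|_Q>(T_Q-1)(h(Q)+|Q|)$. Apply Lemma \ref{fill} with $S=D$, independently in each piece. Among the vectors with counts $x$, the proportion that lie in $\Omega_0$ and have template $\theta$ is at most
\[
2^{O(\Lambda)}\prod_{Q\ \mathrm{unmarked}}2^{-cT_Q^2}
\]
for an absolute constant $c>0$.

Let $C$ be the constant in the exponent of Lemma \ref{mass}. We have $cT_Q^2\ge(C+2)T_Q-O(1)$. The marked pieces have $\sum T_Q\le8\sum m_Q=O(\Lambda)$. So the proportion is at most $2^{O(\Lambda)-(C+2)T}$. By Lemma \ref{mass}, at most $2^{O(\Lambda)-2T}|\Omega^+|$ elements have template $\theta$. Hence at most $2^{O(\Lambda)-T}|\Omega^+|$ elements have a template of weight $T$. Sum over $T>C_2\Lambda$.
\qed

\subsection{Efficient Sampling and Counting}

We now let the anchor vary. Call $g\in\Omega$ \emph{typical} if its remainder has a template of weight at most $C_2\Lambda$. By Lemmas \ref{repair} and \ref{weight}, at most $n^{O(c_0)}2^{-\Lambda}|\Omega|$ elements are not typical. Choose $\Lambda=\lceil C_3\log(n/\eps)\rceil$, with the constant $C_3$ so large that this number is at most $\eps|\Omega|/4$ and that there are at most $2^\Lambda$ anchors. Then $2^{O(\Lambda)}$ is polynomial in $n/\eps$.

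List all pairs consisting of an anchor and a template of weight at most $C_2\Lambda$. We denote such a pair by $\theta$ as well. Let $w_B$ be the piecewise linear function on $[0,\infty)$ that equals $\ln\binom{c+|B|-1}c$ at each integer $c$. It is concave, and for integers $c\ge1$,
\begin{equation}\label{curv}
2w_B(c)-w_B(c-1)-w_B(c+1)=\ln\Bigl(1+\frac{|B|-1}{c(c+|B|)}\Bigr)\le\frac1c .
\end{equation}
On the cube $0\le y_B\le n^5+1$, whose coordinates are the live blocks, define
\[
F_\theta(y)=\exp\Bigl(\sum_Bw_B(y_B)-100n^2\max\bigl(\Phi(y)-\tfrac12,\,0\bigr)\Bigr),\qquad Z_\theta=\int F_\theta .
\]
(If there are no live blocks, the cube is a point of mass one.) The exponent is concave, with a Lipschitz constant polynomial in $n$. So (F2) applies.

\begin{lemma}\label{integrals}
\begin{itemize}
\item[(a)] $Z_\theta\le2^{O(\Lambda)}|\Omega|$.
\item[(b)] If $h\in\Omega_0$ has template $\theta$ and block counts $x$, then
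\[
\int_{\|y-x\|_*\le1/2}F_\theta(y)\,dy\ \ge\ 2^{-O(\Lambda)}W(x).
\]
\end{itemize}
\end{lemma}
\pf
(a) The region $\Phi>1$ contributes at most $(n^5+2)^{2n}\exp(-50n^2)\le1$. On the rest of the cube we use the rounding that underlies the Lov\'asz extension \cite{Lo}. Let $\xi$ be uniform in $[0,1)$, and let $x(y,\xi)$ be the integer vector whose cumulative sums are $\lfloor Y_B+\xi\rfloor$. Its $B$th coordinate is $\lfloor y_B\rfloor$ or $\lceil y_B\rceil$, and has mean $y_B$. Therefore
\[
\exp\sum_Bw_B(y_B)=\exp\mathbb E\ln W(x(y,\xi))\le\mathbb E\,W(x(y,\xi)).
\]
For fixed $\xi$, each $x$ comes from a set of $y$ of volume at most one. If $\Phi(y)\le1$, then $\Phi(x(y,\xi))\le2$. Integrate over $y$ and apply Lemmas \ref{mass} and \ref{repair}.

(b) The region has volume one. It lies in the cube, since $1\le x_B\le n^5$ on the live blocks, and $\Phi\le1/2$ on it. For a uniform point $y$ of the region, $y_B-x_B$ is symmetrically distributed in $[-1,1]$. By Jensen's inequality and \eqref{curv}, the integral is at least $W(x)\exp(-\sum_B1/x_B)$. An unmarked piece contributes at most $D$ to the last sum, and a marked piece at most $m_Q$. The total is $O(\Lambda)$ by \eqref{complexity}.
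\qed

Let $Z=\sum_\theta Z_\theta$, and let $\gamma=2^{-O(\Lambda)}$ be the factor in Lemma \ref{integrals}(b). The algorithm repeats the following trial. As in \cite{KLM}, the last step corrects for the overlap between templates.
\begin{enumerate}
\item Choose $\theta$ with probability $Z_\theta/Z$. Then choose $y$ with density $F_\theta/Z_\theta$.
\item Round each $Y_B$ to the nearest integer, obtaining block counts $x$. Reject unless $1\le x_B\le n^5$ for all live blocks.
\item Choose $h$ uniformly with these counts, and put $g=g^0+h$. Reject unless $g\in\Omega$.
\item Accept $g$ with probability $\min(1,\gamma/\nu(g))$, where $\nu(g)/Z$ is the probability that Steps 1--3 produce $g$.
\end{enumerate}
Each $\theta$ can produce a given $g$ from at most one $x$, and it then contributes
\[
\frac1{W(x)}\int_{\|y-x\|_*\le1/2}F_\theta(y)\,dy
\]
to $\nu(g)$. The region of integration is a cube in the coordinates $Y$. So $\nu(g)$ can be estimated by (F2).

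A trial accepts a given $g\in\Omega$ with probability $\min(\nu(g),\gamma)/Z$. This is at most $\gamma/Z$, and by Lemma \ref{integrals}(b) it equals $\gamma/Z$ if $g$ is typical. So the probability $\rho$ of acceptance satisfies
\[
(1-\eps/4)\,|\Omega|\le\rho Z/\gamma\le|\Omega|,
\]
and an accepted element is within total variation distance $\eps/4$ of uniform.

By Lemma \ref{integrals}(a), $Z\le2^{O(\Lambda)}|\Omega|$, so $\rho\ge2^{-O(\Lambda)}$. Polynomially many trials therefore estimate $\rho$ to relative error $\eps/4$ with probability at least $7/8$. They also produce an accepted element, except with probability $\eps/4$; in that event we return the element found in Section 2.1. Finally, use (F2) throughout with $\eta=2^{-C\Lambda}$, for a large constant $C$. This changes the distribution of a trial by at most $2^{O(\Lambda)}\eta$, which is less than $\eps\rho/100$. This completes the proof of Theorem \ref{main}.
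\qed

\subsection{Applications}

\noindent
{\bf Example 1.}
Take any list of integer vectors $a$, and impose \eqref{orbit} for each of them. By the rearrangement inequality, each orbit of constraints is checked by sorting. So we can approximately count and sample the partitions of $M$ that satisfy the system, in time polynomial in $1/\eps$ and the binary length of the input.

\medskip\noindent
{\bf Example 2.}
The constraints need not be linear. On the nonnegative orthant, the power sums $\sum_i\la_i^k$ are convex, and the $k$th root of the $k$th elementary symmetric function is concave. So we may add any number of upper bounds on power sums and lower bounds on elementary symmetric functions. We may also require $\la$ to be majorized by some convex combination of given partitions, since this is tested by linear programming.

\medskip\noindent
{\bf Example 3.}
Let $K\subseteq[-R,R]^n$ be convex and invariant under signed permutations, such as a ball in a symmetric norm. The orbits of $K\cap\Z^n$ can be approximately counted and sampled in polynomial time, with no condition on the sum.

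Indeed, if $(n^4,0,\dots,0)\notin K$, then $K\subseteq[-n^4,n^4]^n$. We then apply Theorem \ref{main} to the nonnegative part of $K$ at each sum $M\le n^5$. Otherwise, use the coordinates $g_1,\dots,g_{n-1},\la_n$. The decreasing nonnegative part of $K$ is closed under decreasing these coordinates, and it contains $[0,n^2]^n$. The union of the unit cubes at its lattice points lies between it and its dilate by $1+n^{-2}$, so (F1) applies.

\section{Compositions and Exact Counting}

The notation in this section is independent of Section 2.

\subsection{The Ordered Case}

To count compositions, we must weight each partition by a multinomial coefficient. These weights can favor exponentially many separate shapes, and the constraints can select among the shapes.

\begin{theorem}\label{hard}
Fix $0<\eta<1$. Given $M$ and a list of integer vectors $a$, all in unary and each with $\sum a_i\ge1$, it is NP-hard to approximate within a factor $\exp(n^{1-\eta})$ the number of compositions of $M$ that satisfy \eqref{orbit} for every $a$ in the list.
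\end{theorem}
\pf
Take a 3SAT formula with $\nu$ variables, where $\nu$ is large. Number the literals $1,\dots,2\nu$ so that $2i-1$ and $2i$ are complementary. Put
\[
k=2\nu+1,\qquad B=100k^2,\qquad d=B^{\lceil7/\eta\rceil},\qquad N=B^2d .
\]
Let $\la^0$ have $m_v^0=N(B+v)$ entries equal to $v$, for $0\le v\le k$. Let $n$ be its length and $M$ its sum. Then $d\le n\le2kNB\le B^4d$.

Let $S_j(\la)$ be the sum of the $j$ largest entries of $\la$, and put $\Delta_j=S_j(\la)-S_j(\la^0)$. Let $j_v=\sum_{w>v}m_w^0$ and $j_v'=j_v+NB/2$. Impose $S_1(\la)\le k$, together with
\begin{equation}\label{gadget}
\Delta_{j'_v}\le d,\qquad\Delta_{j_{2i-1}}\le0,\qquad\sum_{v\in C}\Delta_{j_v'}\le2d
\end{equation}
for each literal $v$, each variable $i$, and each clause $C$.

Each of these conditions has the form $\sum_ic_i\la_{\pi(i)}\le b$ for all $\pi$. On vectors of sum $M$, this is \eqref{orbit} with $a_i=b-Mc_i$. The vector $\la^0$ is a solution, and $S_j(\la^0)>jM/n$ for $0<j<n$. So $\sum a_i\ge1$. All the numbers are polynomial in $\nu$.

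Let $\la\in\{0,\dots,k\}^n$ have sum $M$ and multiplicities $m_v$. Put
\[
t_v(\la)=\sum_i\max(\la_i-v,0),\qquad x_v=t_v(\la)-t_v(\la^0).
\]
Then $x_v=0$ unless $1\le v\le2\nu$, and $m_v-m_v^0=x_{v-1}-2x_v+x_{v+1}$. Conversely, every integer vector $x$ with this support occurs, provided that the resulting $m_v$ are nonnegative.

We have $S_j(\la)=\min_{0\le w\le k}(t_w(\la)+jw)$. For $\la^0$ and $j=j_v'$, the minimum is attained only at $w=v$. For $\la^0$ and $j=j_v$, it is attained at $w=v$ and $w=v+1$. In both cases the other values are larger by at least $NB/2$. Hence
\begin{equation}\label{local}
\Delta_{j'_v}=x_v\quad\text{and}\quad\Delta_{j_v}=\min(x_v,x_{v+1}),\qquad\text{if }\|x\|_\infty\le NB/4 .
\end{equation}

Let $H(m)=\sum m_v\ln(n/m_v)$. The number of compositions with multiplicities $m$ lies between $(n+1)^{-k-1}\exp H(m)$ and $\exp H(m)$ \cite[Chapter 11]{CT}. Partial summation gives
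\[
H(m)-H(m^0)=\sum_{v=1}^{2\nu}f_vx_v-\mathcal D,
\]
where $f_v=-\ln(1-(B+v)^{-2})$ and $\mathcal D=\sum m_v\ln(m_v/m_v^0)$. We have
\[
\frac{1-2k/B}{B^2}\le f_v\le\frac1{B^2},\qquad\frac{\|m-m^0\|_1^2}{2n}\le\mathcal D\le\sum_v\frac{(m_v-m_v^0)^2}{m^0_v},
\]
where the lower bound on $\mathcal D$ is Pinsker's inequality.

Suppose that the formula has a satisfying assignment. Take $x_v=0$ on its true literals and $x_v=d$ on its false ones. By \eqref{local}, the conditions \eqref{gadget} hold. Also $\mathcal D\le4(k+1)d/B^3$, so
\[
H(m)-H(m^0)\ge(\nu-\tfrac16)\,d/B^2 .
\]

Suppose that the formula is unsatisfiable, and consider any solution with $H(m)\ge H(m^0)$. Since $\|x\|_\infty\le k\|m-m^0\|_1$, we have
\[
\frac{\|x\|_\infty^2}{2nk^2}\le\mathcal D\le\frac{k\|x\|_\infty}{B^2}.
\]
Thus $\|x\|_\infty\le4k^4N/B\le NB/4$, and \eqref{local} applies. Each variable has a literal with $x_v\le0$; declare one such literal true. Some clause then consists of false literals, and one of these has $x_v\le2d/3$. The other false literals have $x_v\le d$. Therefore
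\[
H(m)-H(m^0)\le(\nu-\tfrac13)\,d/B^2 .
\]

There are at most $(n+1)^{k+1}$ vectors $m$. So the logarithms of our bounds on the count in the two cases differ by at least $d/(6B^2)-2(k+1)\ln(n+1)$. Since $d/B^2\ge n/B^6\ge Bn^{1-\eta}$, this exceeds $3n^{1-\eta}$ for large $\nu$.
\qed

\subsection{Exact Enumeration}

The approximation in Theorem \ref{main} is needed even in the unimodular case treated in \cite[Theorem 1]{BGLS}.

\begin{theorem}
Given $M$ and one integer vector $a$ with $\sum a_i=1$, in binary, it is $\#\mathrm P$-hard under Turing reductions to count the partitions of $M$ that satisfy \eqref{orbit}.
\end{theorem}
\pf
We reduce from counting the subsets of given positive integers $s_1,\dots,s_k$ that have sum $S$. Put $n=2k+1$ and $\beta=10n^3(S+\sum s_j)$, and let $s_j=0$ for $j>k$. Let $c_0=0$, $c_n=-1$, and
\[
c_j=\beta^{k+3}+j(n-j)\beta^{k+2}+\beta^{1+\min(j,n-j)}+s_j\beta\qquad(0<j<n).
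\]
This sequence is concave, so $a_j=c_{j-1}-c_j$ is increasing, with sum $1$.

For decreasing $\la$, condition \eqref{orbit} reduces to $\la_n\ge\sum c_jg_j$. As in \cite{BGLS}, the generating function of the partitions is therefore
\[
\frac1{(1-q^n)\prod_{j=1}^{n-1}(1-q^{j+nc_j})}.
\]
So two counts determine the number of nonnegative integer vectors $g$ with $\sum(j+nc_j)g_j=M$.

Let $c^*=\sum_{j=1}^kc_{n-j}+S\beta$, and add these numbers for $nc^*\le M\le n(c^*+k)$. Every $g$ that is counted has $\sum g_j\le k$, and so does every solution of $\sum c_jg_j=c^*$. Since $c^*$ and $c_1,\dots,c_{n-1}$ are multiples of $\beta>k$, the total is the number of solutions of $\sum c_jg_j=c^*$. Comparing digits in base $\beta$, this equation says that $g_j+g_{n-j}=1$ for each $j\le k$ and that $\sum s_jg_j=S$.
\qed

\end{document}
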